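\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\mathbf n}
\newcommand{\1}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Dirichlet problem for anisotropic degenerate\\
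parabolic--hyperbolic equations,\\ with or without transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the non-homogeneous Dirichlet problem is well posed for
quasilinear convection--diffusion equations with a degenerate anisotropic
diffusion matrix $a(t,x,u)$, in piecewise $C^2$ domains. No condition is imposed
on the rank or the kernel of $a$, or on their position relative to the boundary.
A Stratonovich transport noise may be present, and the result is new also without
it. The solution is unique, obeys an $L^1$ comparison principle, and is the
vanishing viscosity limit. The boundary datum needs no differentiability: in a
$C^2$ domain it may be any bounded, almost everywhere continuous function.
Measurable data are allowed when the diffusion or the noise is transversal to the
boundary, and they are then attained as strong traces. An example shows that in
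general the solution is not $L^1$-continuous in the boundary datum.
\end{abstract}

\section{Introduction}\label{Intro}

An equation that can lose its parabolicity does not accept boundary values
everywhere. For a transport equation they are accepted on the influx zone. When
the velocity contains a white noise, or when the directions of diffusion depend on
the unknown, no such zone can be read off from the coefficients, and the
formulation of the boundary condition becomes part of the problem.

We study this question for the problem
\begin{equation}\label{IBVP}
\left\{
\begin{aligned}
&\partial_t u+\Big(b(t,x,u)+\Sigma\,\frac{dB_t}{dt}\Big)\cdot\nabla u
 =\dive\big(a(t,x,u)\nabla u\big)+c(t,x,u)\quad\text{in }U_T,\\[3pt]
&u|_{t=0}=u_0,\qquad u|_{\Gamma_T}=g .
\end{aligned}\right.
\end{equation}
Here $U\subset\R^d$ is a bounded Lipschitz domain with boundary $\Gamma$ and outer
normal $\n$, $U_T=[0,T]\times U$ and $\Gamma_T=[0,T]\times\Gamma$. The process $B$
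is a standard Brownian motion in $\R^d$ on a stochastic basis satisfying the usual
conditions, and the noise is of Stratonovich type. The constant matrix $\Sigma$ is
arbitrary, and $\Sigma=0$ is the deterministic problem.

We assume that $\Gamma$ is of class $C^2$ outside a closed, possibly empty, set
$\Gamma_s$ with
\begin{equation}\label{H1}
|\{x:\dist(x,\Gamma_s)<\ve\}|\le C\ve^2\qquad(0<\ve<1).
\end{equation}
This allows edges and corners. The coefficients are Borel functions of
$(t,x,\xi)\in[0,T]\times\R^d\times\R$. The source $c$ is bounded and Lipschitz in
$(x,\xi)$, uniformly in $t$, and
\begin{equation}\label{H2}
a=\sum_{k=1}^N\sigma_k\otimes\sigma_k,\qquad
\sup_{t,\xi}\|\sigma_k(t,\cdot,\xi)\|_{C^2_b(\R^d)}<\infty .
\end{equation}
The drift is $b=b_0(t,x)+b_1(t,x,\xi)$, where $b_1$ and $\nabla_xb_1$ are bounded
and, for some $\alpha\ge1$ and $\gamma\ge0$ in $L^1(0,T)$,
\begin{equation}\label{H3}
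\begin{gathered}
b_0\in L^1(0,T;BV_\loc(\R^d;\R^d)),\qquad
\dive b_0\in L^1(0,T;L^1_\loc(\R^d)),\\
|b_0|\le\alpha(t),\qquad \dive_xb+\partial_\xi c\le\gamma(t).
\end{gathered}
\end{equation}
Neither $a$ nor $b$ has to be continuous in $\xi$. A conservative term
$\dive A(t,x,u)$ corresponds to $b=\partial_\xi A$, $c=-\dive_xA$ and $\gamma=0$.
Finally, $u_0\in L^\infty(U)$ and, except in Theorem \ref{Tmeas},
\begin{equation}\label{H4}
\begin{gathered}
\text{$g:\Gamma_T\to\R$ is bounded, and continuous at almost every point of $\Gamma_T$}\\
\text{and at every point of $[0,T]\times\Gamma_s$.}
\end{gathered}
\end{equation}

For $U=\R^d$ the theory is well developed. Vol'pert and Hudjaev \cite{VH}
constructed $BV$ solutions, and Carrillo \cite{Ca} proved uniqueness of entropy
solutions in the isotropic case, where $a$ is a multiple of the identity. The
anisotropic case was settled by Chen and Perthame \cite{CP} through a kinetic
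formulation. Chen and Karlsen \cite{CK} allowed variable coefficients, and Gess and
Souganidis \cite{GS} allowed stochastic fluxes. Linear transport with Sobolev and
$BV$ drifts is due to DiPerna and Lions \cite{DL} and to Ambrosio \cite{Am}.

In bounded domains, linear equations are covered by the theory of Fichera and
Ole\u{\i}nik \cite{OR}. The nonlinear case $a=0$ was solved by Bardos, le Roux and
N\'ed\'elec \cite{BLN} and by Otto \cite{Ot}. For isotropic diffusion, Carrillo
\cite{Ca} treated homogeneous data. Non-homogeneous data were treated by Mascia,
Porretta and Terracina \cite{MPT}, Michel and Vovelle \cite{MV}, and Kobayasi
\cite{Ko}. Less is known for anisotropic diffusion. Bendahmane and Karlsen
\cite{BK} and Li and Wang \cite{LW} consider homogeneous data. Kobayasi and Ohwa
\cite{KO} allow non-homogeneous data when $a$ is diagonal and $U$ is a rectangle.
Frid and Li \cite{FL} solve a mixed problem on a product domain, with the diffusion
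acting in one factor. The recent paper of Bertucci and Boulet \cite{BB} concerns a
stationary quasi-isotropic equation. To our knowledge, well-posedness for a general
matrix $a\ge0$ and non-constant $g$ has remained open, even when $U$, $g$ and
$a=a(u)$ are smooth and there is no noise. We prove it here.

Unlike in the hyperbolic case \cite{Ot}, one cannot reach all bounded measurable
$g$ by $L^1$ approximation. The following example, which relies on the comparison
principle of Theorem \ref{Tuni}, shows why. Take $U=(0,1)$, $T=1/2$, $u_0=0$, the
datum $0$ at $x=1$, and
\begin{equation}\label{example}
\partial_tu+\partial_xu=\partial_x\big(\1_{u>1}\,\partial_xu\big).
\end{equation}

1. For $\lambda\ge3$ put $\tau=\log2/(\lambda(\lambda-1))$ and $l=\lambda\tau$. On
$[0,\tau]$ the travelling wave $w=e^{(\lambda-1)(\lambda t-x)}\1_{x<\lambda t}$
solves \eqref{example}, with zero initial datum and boundary datum $w(t,0)\le2$.
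Indeed, Definition \ref{defsol} below holds with $v=-(\lambda-1)\xi\1_{\xi>1}$ and
\[
m=(\lambda-1)\,\xi^+\,\delta_{x=X(t,\xi)},\qquad
X(t,\xi)=\lambda t-\frac{\log\max\{\xi,1\}}{\lambda-1}.
\]
Note that $w(\tau)\ge1$ on $(0,l)$. The function $\1_{t<x<t+l}$ is also a solution,
with zero boundary datum and $m=0$.

2. Choose a continuous $g_\lambda:[0,T]\to[0,2]$, equal to $2$ on each interval
$[il,il+\tau]$, $i=0,1,\dots$, with $\|g_\lambda\|_{L^1}\le C/\lambda$. Let
$u_\lambda\ge0$ be the solution with this datum at $x=0$. Comparison with $w$ gives
$u_\lambda(il+\tau)\ge1$ on $(0,l)$. Comparison with the second solution carries
these intervals to the right at unit speed. Hence $u_\lambda(T)\ge1$ on $(l,1/2)$.
As $\lambda\to\infty$ the data tend to $0$ in $L^1$, but the solutions do not.

\medskip
We turn to the stochastic case. Funaki \cite{Fu} solved the linear transport
problem with smooth coefficients by stopping the backward characteristics. Our
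starting point is the paper of Neves and Olivera \cite{NO}, who consider
\eqref{IBVP} with $a=0$, $c=0$, $\Sigma=I$ and a $BV$ drift $b_0$. They put forward
the idea that the noise produces strong traces, and they study uniqueness through
the parabolic equation satisfied by expectations. We use both ideas, but we need a
different weak formulation. To see this, take $U=(0,1)$, $b=0$, $u_0=0$ and $g=1$.
The solution given by characteristics has trace $1$ at both ends, and
\[
\int_0^1u(t,x)\,dx=\min\Big\{1,\ \max_{[0,t]}B-\min_{[0,t]}B\Big\}.
\]
Writing the boundary flux as a Stratonovich integral of the trace, as in \cite{NO},
would give zero instead. The mass enters on a set of times of measure zero. Other
stochastic boundary problems are studied in \cite{Cl,DLW}, for porous medium type
diffusion with conservative noise and zero data, and in \cite{FLMNZ}, for the
setting of \cite{FL} with a stochastic force.

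\medskip
Our main result is Theorem \ref{Tuni}. Under \eqref{H1}--\eqref{H4}, for almost
every Brownian path, problem \eqref{IBVP} has exactly one kinetic solution. It
obeys an $L^1$ comparison principle, and it is the limit of the viscous and of the
Wong--Zakai approximations. Theorem \ref{Ttrace} describes the sense in which $g$
is attained, in terms of the normal component of
\[
\bar a:=a+\tfrac12\Sigma\Sigma^{T}.
\]
If $\Gamma$ is $C^2$ and $\bar a\n\cdot\n>0$ almost everywhere, Theorem \ref{Tmeas}
extends well-posedness to every $g\in L^\infty(\Gamma_T)$. This covers the equation
of \cite{NO}.

The proof never identifies the diffusive flux through $\Gamma$. Near the boundary
we divide the values $\xi$ of the unknown into three ranges: above $g$, below $g$,
and a thin band around $g$. In the first two the entropy dissipation is finite up
to $\Gamma$. Doubling the variables with a one-sided kernel then leaves an error
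measure that does not charge $\Gamma$. In the band we use only the trace of the
normal diffusion and the thinness of the band. The boundary layer is shrunk first,
and the band afterwards.

Several tools are borrowed. One-sided kernels and the separate treatment of upper
and lower levels come from Carrillo \cite{Ca}. Levels lying above or below a
continuous datum were used for $a=0$ by Ammar, Carrillo and Wittbold \cite{ACW}.
Boundary layer weights with a sign condition on their second derivatives appear in
\cite{MPT}. The cancellation by parabolic dissipation is that of \cite{CP}, and
test functions carried by the noise are due to Lions, Perthame and Souganidis
\cite{LPS}.

\section{Existence of Kinetic Solutions}\label{EXIST}

In Sections \ref{prelim}--\ref{extremal} we replace $\Sigma B$ by a fixed
continuous path $z:[0,T]\to\R^d$. There we use only that $U$ is Lipschitz and that
$g$ is bounded, together with the assumptions on the coefficients.

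\subsection{Preliminaries and background}\label{prelim}

$\circ$ {\bf Test functions}
\medskip

Let $g^*$ and $g_*$ be the upper and lower semicontinuous envelopes of $g$. Define
the closed subsets of $\Gamma_T\times\R$
\[
G^-=\{\xi\le g^*(t,x)\},\qquad G^+=\{\xi\ge g_*(t,x)\},\qquad G=G^-\cap G^+ .
\]
If $g$ is continuous, $G$ is its graph. Let $\cT$ be the class of functions
$\vp(t,x,\xi)=\psi(t,x-z_t,\xi)$ with $\psi\in C^2([0,T]\times\R^{d+1})$, and set
\begin{gather*}
D\vp=(\partial_t\psi)(t,x-z_t,\xi),\qquad \cS_k\vp=\dive_x(\sigma_k\vp),\\
\cL\vp=\dive_x(b\vp)+\partial_\xi(c\vp)+\dive_x(a\nabla_x\vp).
\end{gather*}
For smooth $z$ we have $D=\partial_t+\dot z\cdot\nabla_x$. We use three subclasses.
\begin{itemize}
\item $\cT_0$: the functions that do not depend on $\xi$.
\item $\cT^+(g)$: those vanishing near $G^-$ and for all sufficiently negative $\xi$.
\item $\cT^-(g)$: those vanishing near $G^+$ and for all sufficiently large $\xi$.
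\end{itemize}
The map $(t,x)\mapsto(t,x-z_t)$ is a homeomorphism. Hence $\cT_0$ contains cut-off
functions and partitions of unity for any open cover of a compact set, and it
approximates every continuous function of $(t,x)$ locally uniformly.

Integrals written without a measure are Lebesgue integrals in $(x,\xi)$. For a
function $W(t,x,\xi)$ and an interval $J\subset[0,T]$ with endpoints $s\le t$, put
\[
\Lambda_J[W](\vp):=\Big[\int W\vp\Big]_J-\int_J\!\int W\,(D+\cL)\vp\;dt' .
\]
The bracket is the increment over $J$. Its final value is taken at $t$ if $t\in J$
and at $t-$ otherwise. Its initial value is taken at $s-$ if $s\in J$ and at $s$
otherwise.

\bigskip
$\circ$ {\bf Generalized and kinetic solutions}
\medskip

Consider a measurable family $f(t)\in L^\infty(U\times\R)$, $t\in[0,T]$, which is
non-increasing in $\xi$, equal to $1$ for $\xi<-M$ and to $0$ for $\xi>M$, for some
$M$. We set $f(0-)=\1_{\xi<u_0}$ and
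\[
f^+=f\,\1_U,\qquad f^-=(1-f)\,\1_U,\qquad \nu=-\partial_\xi f .
\]
Thus $\nu$ is a non-negative measure on $U_T\times\R$ whose $(t,x)$-marginal is
Lebesgue measure.

\begin{definition}\label{defsol}
Such an $f$ is a generalized solution of \eqref{IBVP} if there are a non-negative
Radon measure $m$ on $([0,T]\times\overline U\times[-M,M])\setminus G$ and a Borel
function $v=(v_1,\dots,v_N)$ with $|v|^2\nu\le m$ such that, for both signs, all
$\vp\in\cT^\pm(g)$, all $t\in[0,T]$ and all $k$,
\begin{align}
\Lambda_{[0,t]}[f^\pm](\vp)&=\mp\int_{[0,t]}\partial_\xi\vp\;dm,\label{K1}\\
\int_0^T\!\!\int f^\pm\,\cS_k\vp\;dt&=\mp\int\vp\,v_k\;d\nu .\label{K2}
\end{align}
If $f=\1_{\xi<u}$ almost everywhere, we call $u$ a kinetic solution. We speak of
interior solutions when $m$ is a Radon measure on $U_T\times[-M,M]$ and the
identities are required only for test functions vanishing near $\Gamma_T\times\R$.
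\end{definition}

\begin{remark}
Inside $U$, and for $z=0$, these are the kinetic equation, the chain rule and the
dissipation bound of \cite{CP}. The boundary condition lies in the choice of test
functions. It says that the relations for $(u-\xi)^+$ hold up to $\Gamma$, with no
boundary term, wherever $\xi>g$, and that those for $(\xi-u)^+$ do so wherever
$\xi<g$. The measure $m$ may charge $\Gamma$, and it may be infinite near $G$.
\end{remark}

By \eqref{K1}, $t\mapsto f(t)$ is weakly-$*$ right continuous with left limits, and
\eqref{K1} holds on every interval $J$.

By an \emph{approximating sequence} we mean a sequence $f_j$ of generalized
solutions, with a common $M$, of problems whose ingredients converge to those of
\eqref{IBVP} as follows.
\begin{itemize}
\item The paths $z^j$ converge uniformly, and the initial data converge in $L^1(U)$.
\item Every neighbourhood of $G$ contains the sets $G_j$ for large $j$.
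\item The coefficients $b$, $\dive_xb$, $c$, $\partial_\xi c$, $a$, $\dive_xa$,
$\sigma_k$, $\dive_x\sigma_k$ converge in $L^1_\loc([0,T]\times\R^{d+1})$.
\end{itemize}
Zero fields may be added to the $\sigma_k$. In this way the viscous matrices
$a+\eta_jI$ with $\eta_j\to0$ are included, through the extra fields
$\sqrt{\eta_j}\,e_i$.

\begin{lemma}\label{Lcomp}
Every approximating sequence has a subsequence converging weakly-$*$ to a
generalized solution. The same holds for interior solutions, with no condition on
boundary data. Moreover, \eqref{IBVP} has a generalized solution with
$M=\max\{\|u_0\|_\infty,\sup|g|\}+T\|c\|_\infty$.
\end{lemma}

\begin{proof}
1. For $\vp=\psi(t,x-z_t,\xi)\in\cT^\pm(g)$ put $\vp_j=\psi(t,x-z^j_t,\xi)$. For
large $j$ this function is admissible for the $j$-th problem. The functions
$(D+\cL)\vp_j$ and $\cS_k\vp_j$, formed with the $j$-th path and coefficients,
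converge in $L^1_\loc$ to $(D+\cL)\vp$ and $\cS_k\vp$.

A point outside $G$ lies outside $G^-$ or outside $G^+$. In the first case there is
$\vp\in\cT^+(g)$ with $\partial_\xi\vp\ge0$ everywhere and $\partial_\xi\vp>0$ at
that point: multiply a cut-off in $\cT_0$ by a non-decreasing function of $\xi$.
Then \eqref{K1} bounds $m_j$ near the point, uniformly for large $j$. The second
case is symmetric.

2. Along a subsequence, $f_j\to f$ weakly-$*$, $\nu_j\to\nu$ weakly, and $m_j\to m$,
$v^j\nu_j\to\mu$ vaguely outside $G$. The inequalities
\[
m_j-2e\cdot v^j\nu_j+|e|^2\nu_j\ge0\qquad(e\in\R^N)
\]
pass to the limit. By the Radon--Nikodym theorem they give $\mu=v\nu$ with
$|v|^2\nu\le m$, and \eqref{K2} follows.

If $t=T$, or if $m$ does not charge the time $t$, the integrals over $[0,t]$ in
\eqref{K1} converge. Hence $f_j(t)$ has a weak-$*$ limit $f(t)$ satisfying
\eqref{K1}. At the remaining countably many times we define $f(t)$ as a right
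limit. The proof for interior solutions is the same.

3. Mollify the coefficients, add the viscosity $1/j$, and choose smooth $z^j$ and
$g_j$ converging in the above sense, with $|g_j|\le\sup|g|$. The resulting
uniformly parabolic problem has a weak solution $u_j\in g_j+L^2(0,T;H^1_0(U))$, and
$|u_j|\le M$ by the maximum principle; see \cite{LSU}.

For an admissible $\vp$, the function $\vp(t,x,u_j)$ has zero trace, so we may test
the equation with it. The functions $\int f_j^\pm\,\omega\,d\xi$, where
$f_j=\1_{\xi<u_j}$ and $\omega$ is $\vp$ or $\nabla_x\vp$ times a coefficient, also
have zero trace. The chain rule therefore gives \eqref{K1} and \eqref{K2} with
$v_k=\sigma_k\cdot\nabla u_j$ and $m=|v|^2\nu$, for the $j$-th coefficients. Now
apply steps 1 and 2.
\end{proof}

\subsection{Doubling of variables up to the boundary}\label{doubling}

We write $|Db_0|$ for the measure $|D_xb_0(t,\cdot)|\,dt$. The essential feature of
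the next estimate is that its right-hand side is an integral over the \emph{open}
set $U$.

\begin{proposition}\label{Pkato}
Let $f_1,f_2$ be generalized solutions with the same coefficients and path,
boundary data $g_1,g_2$, and measures $m_1,m_2$. Put $F=f_1^+f_2^-$, at the
instants $t-$ as well as $t$. Let $J\subset[0,T]$ be an interval and let $\vp\ge0$.
\begin{enumerate}
\item[(a)] If $\vp\in\cT_0$ vanishes near $\Gamma_T$, then $\Lambda_J[F](\vp)\le0$.
This holds also for interior solutions.
\item[(b)] If $\vp\in\cT^+(g_1)$, $\partial_\xi\vp\ge0$, and $\partial_\xi\vp$
vanishes near $G_2$, then
\begin{equation}\label{kato}
\Lambda_J[F](\vp)\le\int_{J\times U\times\R}|\partial_\xi\vp|\,dm_2
+C\int_{J\times U}\sup_{|\xi|\le M}\vp\;d|Db_0|,
\end{equation}
where $C$ depends only on $U$ and $M$.
\item[(c)] If $\vp\in\cT^-(g_2)$, $\partial_\xi\vp\le0$, and $\partial_\xi\vp$
vanishes near $G_1$, then \eqref{kato} holds with $m_1$ in place of $m_2$.
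\end{enumerate}
\end{proposition}

\begin{proof}
The change $\xi\mapsto-\xi$, $(f_1,f_2)\mapsto(1-f_2,1-f_1)$ reduces (c) to (b). We
prove (b) and then (a).

1. \emph{The test function.} By a partition of unity in $\cT_0$, we may assume that
$\vp$ is supported, in $x$, in one of finitely many small balls depending only on
$U$. Since $U$ is Lipschitz, there is a smooth compactly supported probability
density $\rho$ such that
\begin{equation}\label{cone}
x+\ve w\in U\qquad\text{for $x\in\overline U$ in the closed ball,
$w\in\supp\rho$, and all small $\ve>0$.}
\end{equation}
Write $p=(x,\xi)$, $q=(y,\zeta)$ and $\rho_\ve=\ve^{-d}\rho((y-x)/\ve)$. Let
$\theta_\delta=\theta_\delta(\zeta-\xi)$ be a standard mollifier, $\delta<1$, and set
\[
\Phi(t,p,q)=\vp(t,p)\,\rho_\ve\,\theta_\delta,\qquad
R:=(\partial_\xi+\partial_\zeta)\Phi=\partial_\xi\vp\;\rho_\ve\,\theta_\delta\ge0 .
\]
Abbreviate $P=f_1^+(t,p)$ and $Q=f_2^-(t,q)$. Only the values of $\Phi$ near
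$\{x\in\overline U,\ |\xi|\le M+1\}$ enter the formulas below. By \eqref{cone},
after multiplication by a cut-off we may therefore regard $\Phi$ as compactly
supported in the open set $\{(t,p)\notin G_1^-,\ y\in U\}$.

2. \emph{The product rule.} Superscripts indicate the variables on which an
operator acts. We have
\begin{equation}\label{product}
\begin{aligned}
\Big[\iint PQ\,\Phi\Big]_J={}&\int_J\!\iint PQ\,(D+\cL^p+\cL^q)\Phi\;dt\\
&-\int_J\Big(\int Q(t)\,\partial_\xi\Phi\,dq\Big)dm_1
+\int_J\Big(\int P(t-)\,\partial_\zeta\Phi\,dp\Big)dm_2 .
\end{aligned}
\end{equation}
For a function $\vp_1(t,p)\vp_2(t,q)$ this follows from \eqref{K1} and the rule
$d(XY)=Y\,dX+X_-\,dY$ for right continuous functions of bounded variation. In the
variables $(t,x-z_t,\xi,y-z_t,\zeta)$, our $\Phi$ is a $C^2$ limit of sums of such
products, supported in a fixed compact subset of the above open set. This proves
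\eqref{product}. Note that $D\Phi=(D\vp)\rho_\ve\theta_\delta$.

3. \emph{The dissipation.} Integration by parts in $\zeta$ and in $\xi$ gives
\[
-\int Q\,\partial_\xi\Phi\,dq=-\int QR\,dq-\int\Phi\,d\nu_2,\qquad
\int P\,\partial_\zeta\Phi\,dp=\int PR\,dp-\int\Phi\,d\nu_1 ,
\]
where $\nu_i$ now denotes the slice at the relevant instant. We discard
$-\int QR\,dq\le0$. Since $m_i\ge|v^i|^2\nu_i$, the two terms containing $\nu_i$
contribute to \eqref{product} at most
\begin{align*}
-\int_J\!\iint\Phi\,\big(|v^1|^2+|v^2|^2\big)\,d\nu_1d\nu_2\,dt
&\le-2\int_J\!\iint\Phi\;v^1\cdot v^2\,d\nu_1d\nu_2\,dt\\
&=2\sum_k\int_J\!\iint PQ\;\cS_k^p\cS_k^q\Phi\;dt .
\end{align*}
The equality is \eqref{K2} at almost every fixed time, applied first in $q$ and
then in $p$. The second application uses \eqref{K2} up to the boundary.

Put $\tilde b=b-\sum_k\sigma_k\dive_x\sigma_k$, so that
$\cL=\dive_x(\tilde b\,\cdot)+\partial_\xi(c\,\cdot)+\sum_k\cS_k^2$. We have shown
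\begin{equation}\label{doubled}
\Big[\iint PQ\,\Phi\Big]_J-\int_J\!\iint PQ\,(D+\widehat\cL)\Phi\;dt
\le\int_J\Big(\int P(t-)R\,dp\Big)dm_2,
\end{equation}
where
\[
\widehat\cL\Phi=\dive_x(\tilde b(p)\Phi)+\dive_y(\tilde b(q)\Phi)
+\partial_\xi(c(p)\Phi)+\partial_\zeta(c(q)\Phi)+\sum_k(\cS_k^p+\cS_k^q)^2\Phi .
\]
By \eqref{cone}, the inner integral on the right of \eqref{doubled} vanishes for
$y\in\Gamma$. For $y\in U$ it is at most the supremum of $\partial_\xi\vp(t,\cdot)$
within distance $C\ve+\delta$ of $q$. Also, $m_2$ is finite near the support of
$\partial_\xi\vp$. So the upper limit of the right-hand side, as $\delta\to0$ and
$\ve\to0$, is at most the first term in \eqref{kato}.

4. \emph{The commutators.} The terms containing $c$ equal
\[
\partial_\xi(c\vp)\,\rho_\ve\theta_\delta
+\vp\,\rho_\ve\,\partial_\zeta\big[(c(q)-c(p))\theta_\delta\big].
\]
The second one contributes $O(\ve+\delta)$, as we see by integrating by parts
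against the bounded monotone function $Q$. No other term differentiates
$\theta_\delta$. Hence we can let $\delta\to0$ at fixed $\ve$, using only the
continuity of translations in $L^1$. This sets $\zeta=\xi$.

For a vector field $e$, with $t$ and $\xi$ frozen, and a kernel $K(x,y)$, define
\[
\cR_eK=e(x)\cdot\nabla_xK+\dive_y(e(y)K).
\]
Then $\dive_x(e(x)\vp K)+\dive_y(e(y)\vp K)=\dive_x(e\vp)K+\vp\,\cR_eK$. Up to the
error $O(\ve)$, the factor multiplying $P(t,x,\xi)Q(t,y,\xi)$ in the time integral
in \eqref{doubled} has therefore become
\[
\rho_\ve\,(D+\cL)\vp+\vp\,\cR_{b_0}\rho_\ve+\vp\,\cR_{\tilde b-b_0}\rho_\ve
+\sum_k\big(2\,\cS_k\vp\;\cR_{\sigma_k}\rho_\ve+\vp\,\cR_{\sigma_k}^2\rho_\ve\big).
\]
The first term, together with the bracket in \eqref{doubled}, yields
$\Lambda_J[F](\vp)$ in the limit $\ve\to0$.

Since $\int\cR_eK\,dy=e\cdot\nabla_x\int K\,dy$, the kernels
$\cR_{\tilde b-b_0}\rho_\ve$, $\cR_{\sigma_k}\rho_\ve$ and
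$\cR_{\sigma_k}^2\rho_\ve$ have zero integral in $y$. They are supported in
$|x-y|\le C\ve$ and bounded by $C\ve^{-d}$. Indeed, each derivative of $\rho_\ve$
comes with a factor $e(y)-e(x)$, where $e$ is one of the Lipschitz fields
$\tilde b-b_0$, $\sigma_k$, $(\sigma_k\cdot\nabla)\sigma_k$. We may thus replace
$Q(y)$ by $Q(y)-Q(x)$ in these terms, and they tend to zero.

5. \emph{The $BV$ drift.} It remains to estimate $\int_J\int P\vp\,r_\ve\,dt$, where
\begin{equation}\label{comm}
r_\ve(t,x,\xi)=\int Q(t,y,\xi)\,
\dive_y\big[(b_0(t,y)-b_0(t,x))\rho_\ve\big]\,dy .
\end{equation}
Only $x\in U$ and $|\xi|\le M$ contribute, and
\[
|r_\ve|\le C\int_{\supp\rho}\Big(\frac{|b_0(t,x+\ve w)-b_0(t,x)|}{\ve}
+|\dive b_0(t,x+\ve w)|\Big)dw .
\]
By \eqref{cone} the segments from $x$ to $x+\ve w$ lie in $U$. The usual estimate
for difference quotients of $BV$ functions then bounds the upper limit by the last
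term of \eqref{kato}. This proves (b).

6. In case (a), $\vp$ may be taken compactly supported in $U_T$. Steps 1--4 then
apply to interior solutions, with any even kernel $\rho$ and with $R=0$. By
Ambrosio's estimate \eqref{ambrosio},
\[
\Lambda_J[F](\vp)\le2M\int\vp\;\mathcal E_\rho\;d|D^sb_0| .
\]
The difference of the two sides is a positive functional of $\vp$. Hence
$\Lambda_J[F]$ is a signed Radon measure on $U_T$, bounded above by
$2M\mathcal E_\rho|D^sb_0|$ for each $\rho$. The infimum of $\mathcal E_\rho$ over a
countable family of kernels vanishes $|D^sb_0|$-almost everywhere (see the
Appendix). So this measure is non-positive.
\end{proof}

\begin{lemma}\label{Lcont}
Let $f$ be an interior generalized solution with $f(1-f)=0$ almost everywhere. Then
$f(t)=\1_{\xi<u(t)}$ for every $t$, where $u\in C([0,T];L^1(U))$ and $u(0)=u_0$. If
$f$ is the limit of a subsequence $f_j$ constructed in Lemma \ref{Lcomp}, then
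$\sup_t\|f_j(t)-f(t)\|_{L^1}\to0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{Pkato}(a) with $f_1=f_2=f$ on $[0,t]$ and on $[0,t)$. It
shows that $f(t)$ and $f(t-)$ take only the values $0$ and $1$. They thus have the
form $\1_{\xi<u(t)}$ and $\1_{\xi<u(t-)}$. By \eqref{K1},
$f(t)-f(t-)=\partial_\xi m_t$ in $U\times\R$, where $m_t$ is the part of $m$ at time
$t$. Integration in $\xi$ gives $u(t)=u(t-)$, and then $m_t=0$ in $U\times\R$.

Hence $f$ is weakly-$*$ continuous. Since $m$ charges no time in the interior,
\eqref{K1} also gives $f_j(t_j)\to f(t)$ weakly-$*$ whenever $t_j\to t$. On a set of
finite measure, functions with values in $[0,1]$ that converge weakly to an
indicator converge in $L^1$. Both assertions follow.
\end{proof}

\subsection{Maximal and minimal solutions}\label{extremal}

Fix a smooth non-decreasing $H$ with $H=0$ on $(-\infty,0]$ and $H=1$ on
$[1,\infty)$.

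\begin{lemma}\label{Lstrict}
In Proposition \ref{Pkato}, assume that $g_1^*<(g_2)_*$ on $\Gamma_T$. Then, for
all $t$,
\begin{equation}\label{contr}
\int F(t)\le e^{\int_0^t\gamma}\int_U(u_{0,1}-u_{0,2})^+\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By semicontinuity and compactness, there are $k\in\cT_0$ and $\eta>0$ with
$g_1^*<k<k+\eta<(g_2)_*$ on $\Gamma_T$. Put $\chi=H((\xi-k)/\eta)$. Take
$\kappa\in\cT_0$ with $0\le\kappa\le1$ and $\kappa=1$ near $\Gamma_T$, and write
\[
1=(1-\kappa)+\kappa\chi+\kappa(1-\chi).
\]
Parts (a), (b) and (c) of Proposition \ref{Pkato} apply to the three terms. They give
\[
\Lambda_{[0,t]}[F](1)\le\int_{U_T\times\R}\kappa\,\partial_\xi\chi\;d(m_1+m_2)
+C\int_{U_T}\kappa\;d|Db_0| .
\]
The support of $\partial_\xi\chi$ misses $G_1\cup G_2$, so all measures involved are
finite. Let $\kappa\to0$ pointwise in $U_T$. We obtain $\Lambda_{[0,t]}[F](1)\le0$.
Since $\cL1=\dive_xb+\partial_\xi c\le\gamma$, Gronwall's inequality gives
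\eqref{contr}.
\end{proof}

From now on we fix smooth functions $g_j^\pm$ on $[0,T]\times\R^d$, bounded by
$\sup|g|+1$, such that on $\Gamma_T$
\[
g_j^-<g_*\le g^*<g_j^+,\qquad g_j^-\uparrow g_*,\qquad g_j^+\downarrow g^* .
\]
Every neighbourhood of $G$ contains their graphs over $\Gamma_T$ for large $j$.

\begin{theorem}\label{Texist}
For every continuous path $z$ there are kinetic solutions
$\underline u\le\overline u$ in $C([0,T];L^1(U))$, bounded independently of $z$,
such that every generalized solution satisfies
\[
\1_{\xi<\underline u}\le f\le\1_{\xi<\overline u}.
\]
For $z=\Sigma B$, the processes $\underline u$ and $\overline u$ are adapted.
\end{theorem}

\begin{proof}
1. Let $f_j$ be the generalized solution with data $(u_0,g_j^+)$ given by Lemma
\ref{Lcomp}. A subsequence converges to a generalized solution $\overline f$ with
data $(u_0,g)$. If $f$ is any generalized solution with data $(u_0,g)$, Lemma
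\ref{Lstrict} gives $f(1-f_j)=0$, and hence $f(1-\overline f)=0$. The choice
$f=\overline f$ and Lemma \ref{Lcont} show that $\overline f=\1_{\xi<\overline u}$,
with $\overline u$ continuous in $L^1$. The data $g_j^-$ give $\underline u$ in the
same way.

2. Let $0\le\phi\in L^1(U_T)$. By Lemma \ref{Lcomp} and maximality,
$z\mapsto\int_{U_T}\overline u\,\phi$ is upper semicontinuous. With the continuity
in time, this makes $z\mapsto\overline u(t)$ a Borel map. If two paths agree on
$[0,t]$, step 1 on that interval shows that their maximal solutions agree there.
Therefore $\overline u$ is adapted, and so is $\underline u$.
\end{proof}

\subsection{Strong stochastic trace}\label{TRACE}

From here on $z=\Sigma B$. When $\Sigma=0$ all expectations can be ignored. Put
\[
L=\partial_t+\cL+\tfrac12\Sigma\Sigma^T:\nabla_x^2
\]
and, for a deterministic $C^2$ function $\phi(t,x,\xi)$,
\[
\cI_t[W](\phi)=\int W(t)\phi(t)-\int W(0)\phi(0)-\int_0^t\!\!\int W\,L\phi\;ds
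-\int_0^t\Big(\int W\,\nabla_x\phi\Big)\cdot\Sigma\,dB_s .
\]
The last term is an It\^o integral with zero mean. For bounded adapted kinetic
solutions, \eqref{K1} and Proposition \ref{Pkato} hold almost surely with
$\cI_t[\,\cdot\,](\phi)$ in place of $\Lambda_{(0,t]}[\,\cdot\,](\vp)$, provided
$\phi$ has the corresponding sign and support properties. This is Lemma \ref{Lito}
in the Appendix.

Let $h$ be the signed distance to $\Gamma$, positive in $U$. There is an open
neighbourhood $O$ of $\Gamma\setminus\Gamma_s$ in which $h$ is $C^2$ and each point
has a unique nearest point on $\Gamma$. We extend $g$ to $O$ as a constant along
normals, and put $f_g=\1_{\xi<g}$. In $O$, with $a_\n:=\bar a\nabla h\cdot\nabla h$,
\begin{equation}\label{Lformula}
L\big(\psi\,\Theta(h)\big)=\Theta\,L\psi
+\Theta'\big(\ell\,\psi+2\,\bar a\nabla h\cdot\nabla_x\psi\big)+\Theta''a_\n\,\psi ,
\end{equation}
where $\ell=b\cdot\nabla h+\dive_x(\bar a\nabla h)$. Over a compact set $K\subset O$
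we have $|\ell|\le C\alpha(t)$ and $|\bar a\nabla h|\le C\sqrt{a_\n}$. Define
\[
\cN_K[W](r)=\E\int_0^T\!\!\int_{K\cap\{h=r\}}\int_\R a_\n\,W\;d\xi\,
d\mathcal H^{d-1}dt .
\]

The three ranges of $\xi$ mentioned in the Introduction are given by
\[
\chi_j^+=H\big(j(\xi-g_j^+)\big),\qquad \chi_j^-=H\big(j(g_j^--\xi)\big),\qquad
\chi_j^0=1-\chi_j^+-\chi_j^- .
\]
The function $\chi_j^\pm$ vanishes near $G^\mp$. In a neighbourhood of $\Gamma_T$
depending on $j$,
\begin{equation}\label{band}
\chi_j^0\ge0,\qquad \int_\R\chi_j^0\,d\xi\le w_j:=g_j^+-g_j^-+2/j .
\end{equation}
By \eqref{H4}, dominated convergence and Dini's theorem,
\begin{equation}\label{thin}
\int_{\Gamma_T}\alpha\,w_j\;d\mathcal H^{d-1}dt\to0,\qquad
\sup_{[0,T]\times\Gamma_s}w_j\to0 .
\end{equation}

\begin{theorem}\label{Ttrace}
Let $u$ be a bounded adapted kinetic solution and $f=\1_{\xi<u}$. For every compact
$K\subset O$,
\begin{equation}\label{trace}
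\esslim_{r\downarrow0}\ \cN_K\big[\,|f-f_g|\,\big](r)=0 .
\end{equation}
Equivalently, for every compact $\Gamma'\subset\Gamma\setminus\Gamma_s$,
\[
\esslim_{r\downarrow0}\ \E\int_0^T\!\!\int_{\Gamma'}
\Big|\int_{g(t,y)}^{u(t,y-r\n(y))}\bar a(t,y,\xi)\n\cdot\n\;d\xi\Big|\,
d\mathcal H^{d-1}(y)\,dt=0 .
\]
\end{theorem}

\begin{proof}
1. Let $\theta$ be a smooth probability density supported in $(0,r_0)$. Define
$\Theta$ by
\begin{equation}\label{Theta}
\Theta(0)=0,\qquad\Theta'(0)=1,\qquad\Theta''=-\theta .
\end{equation}
On $[0,\infty)$ we have $0\le\Theta\le r_0$ and $0\le\Theta'\le\1_{[0,r_0]}$. Take
$0\le\phi\in C_c^\infty(O)$ with $\phi=1$ on $K$, and put $\psi=\phi\chi_j^\pm$.
Since $\pm\partial_\xi(\psi\Theta(h))\ge0$ for $x\in\overline U$, the It\^o form of
\eqref{K1} gives $\E\,\cI_T[f^\pm](\psi\Theta(h))\le0$. We insert \eqref{Lformula}.
The terms with $\Theta$ and $\Theta'$ are $O(r_0)$, so
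\[
\E\int_0^T\!\!\int f^\pm\,\psi\,a_\n\,\theta(h)\;dt\le C_j\,r_0 .
\]
As $\theta$ is arbitrary, the coarea formula yields
$\cN_K[f^\pm\chi_j^\pm]\le C_jr_0$ almost everywhere on $(0,r_0)$.

2. For $x\in K\cap U$ close to $\Gamma$, we have $f_g=0$ where $\chi_j^+>0$, and
$f_g=1$ where $\chi_j^->0$. Hence
\[
|f-f_g|\le f^+\chi_j^++f^-\chi_j^-+\chi_j^0 .
\]
By step 1 and \eqref{band}, the essential upper limit in \eqref{trace} is at most
$C\int_{\Gamma_T}w_j$. This tends to zero by \eqref{thin}. The two forms of the
statement are equivalent because
$a_\n(t,y-r\n,\xi)=\bar a(t,y,\xi)\n\cdot\n+O(r)$.
\end{proof}

\section{Uniqueness}\label{UNIQ}

We now remove the strict inequality from Lemma \ref{Lstrict}.

\begin{theorem}\label{Tuni}
Assume \eqref{H1}--\eqref{H4} and let $u_0\in L^\infty(U)$. For almost every
Brownian path, problem \eqref{IBVP} has exactly one generalized solution. It is a
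kinetic solution $u\in C([0,T];L^1(U))$, and the process $u$ is bounded and
adapted. Moreover:
\begin{enumerate}
\item[(i)] If $u'$ is the solution with data $(u_0',g')$ and $g\le g'$ on
$\Gamma_T$, then almost surely, for all $t$,
\[
\int_U(u(t)-u'(t))^+dx\le e^{\int_0^t\gamma}\int_U(u_0-u_0')^+dx .
\]
\item[(ii)] Almost surely, every approximating sequence converges to $\1_{\xi<u}$
in $L^1(U\times\R)$, uniformly in $t$. In particular, vanishing viscosity and
Wong--Zakai approximations converge to $u$ in $C([0,T];L^1(U))$, at any relative
speed.
\end{enumerate}
\end{theorem}

\begin{proof}
1. \emph{Reduction to the band.} Let $f_1=\1_{\xi<\overline u}$ and
$f_2=\1_{\xi<\underline u}$, so that $F=f_1-f_2$ in $U$ and $F(0)=0$. Fix $t$ and
write
\[
I(\phi):=\E\,\cI_t[F](\phi)=\E\int F(t)\phi(t)-\E\int_0^t\!\!\int F\,L\phi\;ds .
\]
By Proposition \ref{Pkato}(a),
\begin{equation}\label{interior}
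I(\phi)\le0\qquad\text{if $0\le\phi\in C^2(\R^d)$ vanishes near $\Gamma$.}
\end{equation}
Our goal is to show that $I(1)\le0$.

\underline{Claim}: Let $\kappa_\ve\in C^2(\R^d)$ be non-negative, uniformly bounded,
and zero on $\{h\ge\ve\}$. Then, for each fixed $j$,
\begin{equation}\label{claim}
\limsup_{\ve\to0}I(\kappa_\ve)\le\limsup_{\ve\to0}I(\kappa_\ve\chi_j^0).
\end{equation}

Proof of Claim: By Proposition \ref{Pkato}(b), almost surely,
\[
\cI_t[F](\kappa_\ve\chi_j^+)\le
\int_{(0,T]\times U\times\R}\kappa_\ve\,\partial_\xi\chi_j^+\,dm_2
+C\int_{U_T}\kappa_\ve\,d|Db_0| .
\]
The right-hand side tends to zero, because $\kappa_\ve\to0$ at each point of $U$.
It is bounded by $C(1+Y)$, where
\[
Y=\int_{(0,T]}\partial_\xi\chi_j^+\,dm_2=-\cI_T[f_2^+](\chi_j^+)
\]
is an integrable random variable. Hence $\limsup_\ve I(\kappa_\ve\chi_j^+)\le0$.
Part (c) gives the same for $\chi_j^-$, and the claim follows.

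\medskip
2. \emph{The regular part of the boundary.} Let $0\le\phi\in C^2(\R^d)$ vanish near
$\Gamma_s$. We show that $I(\phi)\le0$. For small $\ve_0$, the set
$K=\supp\phi\cap\{|h|\le\ve_0\}$ is a compact subset of $O$. Since
$F\le|f_1-f_g|+|f_2-f_g|$, Theorem \ref{Ttrace} shows that $\cN:=\cN_K[F]$ has
essential limit $0$ at $r=0$.

Given $\ve<\ve_0$, choose $\tau<\ve/4$ such that $\cN\le\ve^2$ almost everywhere on
$(0,\tau)$. Choose a probability density $k\in C_c^\infty(0,\ve)$ with $k\le2/\ve$,
non-decreasing on $(0,\tau)$ and non-increasing on $(\tau,\ve)$. Put
\[
\Theta(r)=\int_r^\infty k(s)\,ds,\qquad \kappa_\ve=\phi\,\Theta(h).
\]
Then $\phi-\kappa_\ve$ is non-negative and vanishes near $\Gamma$. By
\eqref{interior}, $I(\phi)\le I(\kappa_\ve)$.

Apply \eqref{Lformula} with $\psi=\phi\chi_j^0$, which is non-negative on
$\{0<h<\ve\}$ for small $\ve$. The terms in which $\Theta$ is not differentiated
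tend to zero with $\ve$. Therefore
\[
I(\kappa_\ve\chi_j^0)\le o(1)+\E\int_0^T\!\!\int_{K\times\R}F\,
\Big(C\alpha\,k(h)\,\chi_j^0+C_j\,k(h)\sqrt{a_\n}+C\,(k'(h))^+a_\n\Big)\,dt ,
\]
where $C$ does not depend on $j$. We estimate the three terms by the coarea formula.
\begin{itemize}
\item By \eqref{band}, the upper limit of the first is at most
$C\int_{\Gamma_T}\alpha\,w_j$.
\item By the Cauchy--Schwarz inequality, the second is at most
$C_j(\int k\,\cN\,dr)^{1/2}$, which tends to zero.
\item The function $(k')^+$ is supported in $(0,\tau]$ and has integral at most
$2/\ve$. So the third is at most $C\ve$.
\end{itemize}
With \eqref{claim} we obtain $I(\phi)\le C\int_{\Gamma_T}\alpha\,w_j$. Now let
$j\to\infty$ and use \eqref{thin}.

\medskip
3. \emph{Edges and corners.} Take smooth $\kappa_\ve$ with values in $[0,1]$, equal
to $1$ near $\Gamma_s$, supported within distance $\ve$ of $\Gamma_s$, and with
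$|\nabla^i\kappa_\ve|\le C\ve^{-i}$ for $i=1,2$. By \eqref{H1},
\[
\|\nabla\kappa_\ve\|_{L^1}\to0,\qquad\|\nabla^2\kappa_\ve\|_{L^1}\le C .
\]
Step 2, applied to $1-\kappa_\ve$, gives $I(1)\le I(\kappa_\ve)$. In
$I(\kappa_\ve\chi_j^0)$ every term tends to zero with $\ve$, except possibly the one
containing $\chi_j^0\,\bar a:\nabla^2\kappa_\ve$. By \eqref{claim} and \eqref{band},
\[
I(1)\le C\sup_{[0,T]\times\Gamma_s}w_j .
\]
Thus $I(1)\le0$, by \eqref{thin}.

\medskip
4. We have proved that $\E\int F(t)\le\int_0^t\gamma(s)\,\E\int F(s)\,ds$ for all
$t$. Hence $\overline u=\underline u$ almost surely. For any path with this
property, Theorem \ref{Texist} gives uniqueness among all generalized solutions,
and Lemmas \ref{Lcomp} and \ref{Lcont} give (ii).

For (i), apply Lemma \ref{Lstrict} to $u$ and to the generalized solutions with
data $(u_0',(g')_j^+)$. This is allowed because $g^*\le(g')^*<(g')_j^+$. Then pass
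to the limit by (ii).
\end{proof}

The instability in example \eqref{example} comes from a range of values of $u$
that enters the domain without diffusing. When no such range exists, measurable
data are admissible and the boundary condition can be stated as a strong trace.

\begin{theorem}\label{Tmeas}
Assume \eqref{H2} and \eqref{H3}, that $\Gamma$ is of class $C^2$, and that
$\bar a\n\cdot\n>0$ almost everywhere on $\Gamma_T\times\R$. The last condition
holds whenever $\Sigma$ is invertible. For every $u_0\in L^\infty(U)$ and
$g\in L^\infty(\Gamma_T)$ there is a unique bounded adapted process $u$ which is
almost surely an interior kinetic solution and satisfies
\begin{equation}\label{strong}
\esslim_{r\downarrow0}\ \E\int_{\Gamma_T}|u(t,y-r\n(y))-g(t,y)|\;
d\mathcal H^{d-1}(y)\,dt=0 .
\end{equation}
If $g$ satisfies \eqref{H4}, it is the solution of Theorem \ref{Tuni}.
\end{theorem}

\begin{proof}
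1. Modify $h$ away from $\Gamma$ so that it is $C^2$ everywhere and positive in $U$.
Let $\cN=\cN_K$ for a compact neighbourhood $K$ of $\Gamma$. Since
$\bar a\n\cdot\n$ is bounded and positive almost everywhere, \eqref{strong} is
equivalent to \eqref{trace} for bounded $u$ and $g$. In particular, the solutions of
Theorem \ref{Tuni} satisfy \eqref{strong}.

Let $u_1,u_2$ be as in the statement, with the same initial datum and boundary data
$g_1,g_2$, all bounded by $M$. Put $W=|f_1-f_2|\1_U=f_1^+f_2^-+f_2^+f_1^-$ and
$\Delta=\|g_1-g_2\|_{L^1(\Gamma_T)}$. By \eqref{strong}, the essential upper limit
of $\cN[W]$ at $0$ is at most $C\Delta$.

Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(0)=0$. Apply
Proposition \ref{Pkato}(a), in It\^o form, to $\Theta_\tau(h)$, where
$\Theta_\tau(r)=\int_0^r\Theta'(s)H(s/\tau-1)\,ds$. Use \eqref{Lformula} and let
$\tau\to0$. We find
\begin{equation}\label{weighted}
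\E\int W(t)\,\Theta(h)\le\E\int_0^t\!\!\int
W\big(\gamma\,\Theta+C\alpha\,\Theta'+a_\n\Theta''\big)\,ds+C\,\Theta'(0)\,\Delta .
\end{equation}

2. Take $\Theta(r)=1-e^{-r/\ve}$. The terms with $\Theta'$ and $\Theta''$ together
contribute at most
\[
\eta(\ve)=\int_0^T\!\!\int_{U\times[-M,M]}\frac{e^{-h/\ve}}{\ve}
\Big(C\alpha-\frac{a_\n}{\ve}\Big)^+dt .
\]
Near $\Gamma$ substitute $x=y-\ve s\,\n(y)$. For almost every $(t,y,\xi)$ and each
$s$, the positive part vanishes when $\ve$ is small. By dominated convergence,
$\eta(\ve)\to0$. Gronwall's inequality now gives
\begin{equation}\label{stab}
\sup_t\ \E\|u_1(t)-u_2(t)\|_{L^1(U)}\le C\big(\ve+\eta(\ve)+\Delta/\ve\big).
\end{equation}
For $\Delta=0$ this proves uniqueness.

3. Let $g_n$ be continuous, uniformly bounded and convergent to $g$ in
$L^1(\Gamma_T)$. Let $u_n$ be the solutions given by Theorem \ref{Tuni}. By
\eqref{stab} they converge in $L^1(\Omega\times U_T)$ to some $u$, and a subsequence
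converges almost surely in $L^1(U_T)$. By Lemmas \ref{Lcomp} and \ref{Lcont}, $u$ is
almost surely an interior kinetic solution, and that subsequence converges in
$C([0,T];L^1(U))$. Hence $u$ is adapted.

Finally, use \eqref{weighted} for $u_n$ and $u_l$, with $\Theta$ from \eqref{Theta},
and let $l\to\infty$. We obtain
\[
\cN\big[\,|f_n-f|\,\big]\le C\big(r_0+\|g_n-g\|_{L^1}\big)
\qquad\text{almost everywhere on }(0,r_0),
\]
with $C$ independent of $n$. Combine this with \eqref{trace} for $u_n$, let
$r_0\to0$, and then let $n\to\infty$. This gives \eqref{trace} for $u$, and hence
\eqref{strong}.
\end{proof}

\section{Appendix}

We first justify the passage to It\^o's formulation.

\begin{lemma}\label{Lito}
Let $z=\Sigma B$, and let $W$ be $f^\pm$ or $f_1^+f_2^-$, formed from bounded adapted
kinetic solutions. Let $\phi\in C^2([0,T]\times\R^{d+1})$ be deterministic and have
the sign and support properties required of $\vp$ in \eqref{K1}, or in one of the
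parts of Proposition \ref{Pkato}. Then the corresponding identity or inequality on
$J=(0,t]$ holds almost surely, with $\cI_t[W](\phi)$ on the left and $\phi$ in place
of $\vp$ on the right. For part (a), interior solutions suffice.
\end{lemma}

\begin{proof}
Take a partition $(t_i)$ of $[0,t]$. For each fixed path, the functions
\[
\vp_i(s,x,\xi)=\phi(s,x-z_s+z_{t_{i+1}},\xi)
\]
belong to $\cT$. On $J_i=(t_i,t_{i+1}]$ they are small translates of $\phi$. For
small mesh they are therefore admissible there, after a cut-off in time outside
$J_i$. We apply the identity or inequality to $\vp_i$ on $J_i$ and sum over $i$.

The right-hand sides converge almost surely as the mesh tends to zero. Indeed, the
integrands converge uniformly and are supported in a fixed compact set on which the
measures are finite. The sum of the left-hand sides is
\begin{align*}
&\int W(t)\phi(t)-\int W(0)\phi(0)-\sum_i\int_{J_i}\!\int W\,(D+\cL)\vp_i\;ds\\
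&\qquad-\sum_i\int W(t_i)\,
\big(\phi(t_i,x+z_{t_{i+1}}-z_{t_i},\xi)-\phi(t_i,x,\xi)\big).
\end{align*}
The first sum tends to $\int_0^t\int W(\partial_t+\cL)\phi\,ds$. In the second we
use Taylor's formula to second order. Since $W$ is bounded, adapted and continuous
in $L^1_\loc$ by Lemma \ref{Lcont}, this sum converges in probability to
\[
\int_0^t\Big(\int W\nabla_x\phi\Big)\cdot\Sigma\,dB_s
+\frac12\int_0^t\!\!\int W\,\Sigma\Sigma^T:\nabla_x^2\phi\;ds .\qedhere
\]
\end{proof}

Next we state the facts taken from Ambrosio \cite[Section 3]{Am}. Let $b_0$ satisfy
the first line of \eqref{H3}. Write the singular part of its spatial derivative as
$D^sb_0=\mathsf M\,|D^sb_0|$. For an even, smooth, compactly supported probability
density $\rho$, put
\[
\mathcal E_\rho(t,x)=\int_{\R^d}|\mathsf M(t,x)w\cdot\nabla\rho(w)|\,dw .
\]
Let $r_\ve$ be the commutator \eqref{comm} of a function $Q(t,y)$ with $|Q|\le1$.
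Then $r_\ve$ is bounded in $L^1_\loc$, uniformly in $\ve$ and $Q$. For every
continuous compactly supported $\vp(t,x)\ge0$,
\begin{equation}\label{ambrosio}
\limsup_{\ve\to0}\iint\vp\,|r_\ve|\,dx\,dt\le\int\vp\;\mathcal E_\rho\;d|D^sb_0| .
\end{equation}
Moreover, because $\dive b_0$ has no singular part, there is a countable family of
kernels over which $\inf_\rho\mathcal E_\rho=0$ holds $|D^sb_0|$-almost everywhere.
In Proposition \ref{Pkato} we applied \eqref{ambrosio} for each $\xi\in[-M,M]$ and
integrated in $\xi$.

\end{document}
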